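# Long Sequences of Correlated Percolation Experiments: Finite Memory and Polynomial-Time Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a given node of a network belongs to the giant cluster in some of $T$ correlated percolation experiments and not in others. The message passing hierarchy of Kühn and van Mourik gives such probabilities at a cost exponential in $T$. We remove this barrier when edges fail and recover as independent Markov chains, with positive or negative correlations. We prove that the history of a node has exponentially short memory, uniformly over histories and networks. A hierarchy for $O(\log(T/\varepsilon))$ instances therefore determines every history probability to relative error $\varepsilon$, in time polynomial in $T$. For the configuration model we prove that message passing gives the correct exponential rates and that these are self-averaging, uniformly in $T$. On Erdős–Rényi networks its relative error vanishes for $T$ up to a power of the network size. For arbitrary networks with loops we obtain a randomized method whose cost is quadratic in $T$.

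## I. Introduction

The size of the giant cluster under random removal of edges is a standard measure of the resilience of a network [1, 2]. Message passing [3, 4] refines this measure by assigning a percolation probability to each node. These probabilities are broadly distributed, even among nodes of equal degree [5].

A network in service is damaged many times, and successive failures are rarely independent. Bianconi [6] studied two correlated instances of damage. Kitsak et al. [7] studied the nodes that stay in the giant cluster in many instances. Kühn and van Mourik [8] resolved both questions node by node, through a hierarchy of message passing equations for any number $T$ of correlated instances.

That hierarchy has two limitations. First, it needs $2^T-1$ numbers per directed edge, which confines it to small $T$. Second, its accuracy is not controlled. The probabilities concerned are typically exponentially small in $T$, so additive error bounds and direct simulation say little about them.

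In this paper we overcome both limitations for Markov correlations between instances. Section II describes the model and recalls the hierarchy. Section III proves three theorems that hold for every network: memory is lost exponentially fast, single-instance errors accumulate only linearly in $T$, and a population of $O(T)$ walkers estimates any history probability. The constants depend only on lower bounds for the two-step edge probabilities and for the node's single-instance probabilities. Section IV derives the polynomial-time form of message passing, its exactness on large random networks, and node-dependent decay rates. Section V discusses the limits of these results.

It is useful to contrast our approach with related work. Matrix product methods [9] also compress time-dependent messages, but their accuracy is assessed numerically. The history of a node is a hidden Markov process, and classical bounds on the memory of such processes [10] require two-sided bounds on the transition kernel. Here those bounds deteriorate exponentially with the number of edges. The dimension-free estimates of [11] rely on log-concavity, which is absent here. Spectral gaps are known for a single positive hyperbounded operator [12], which corresponds to a constant history. Upper and lower bounds on probabilities of repeated events appear in [13, 14].

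We need relative accuracy for *every* history. We obtain it by using hypercontractivity [15] and reverse hypercontractivity [16] together to construct an invariant cone of functions. Invariant cones [17] and Doeblin's coupling are classical tools. To our knowledge this particular cone, and the uniform estimates it gives, are new.

## II. Bond Percolation

Let $G=(V,E)$ be a finite network with $N$ nodes. Instance $t$ is a configuration $x(t)\in\{0,1\}^E$, with $x_e(t)=1$ if edge $e$ is retained. Put $n_i(t)=1$ if node $i$ lies in the largest cluster (GC), and $n_i(t)=0$ otherwise. Ties are broken by a fixed rule.

We assume that the sequences $(x_e(t))_t$ are independent Markov chains and that, for some $\eta>0$,

$$
\mathbb P\big(x_e(t)=b,\ x_e(t+1)=b'\big)\ge\eta\qquad\text{for all }e,t\text{ and }b,b'\in\{0,1\}. \tag{1}
$$

The transition probabilities may depend on $e$ and $t$. In the *stationary case*, all edges follow one stationary chain with retention probability $p\in(0,1)$ and correlation coefficient $r$ between consecutive instances. Condition (1) then holds in the whole range $-\min\{p/(1-p),(1-p)/p\}<r<1$.

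A *history* is a word $a\in\{0,1,*\}^T$, and its probability is

$$
g_i(a)=\mathbb P\big(n_i(t)=a_t\ \text{whenever }a_t\ne *\big). \tag{2}
$$

These are the quantities $g_i(\tau,\bar\tau)$ of [8]. We write $g_i(\tau)$ for the probability of being in the GC in all instances of a set $\tau$. In the stationary case, $g_i$ denotes the single-instance probability.

### A. Message passing for single networks

Suppose that all edges follow the same chain, and let $p(\sigma)$ be the probability that an edge is retained in all instances of $\sigma$. The hierarchy of [8] reads

$$
g_j^{(i)}(\tau)=\sum_{\sigma\subseteq\tau}(-1)^{|\sigma|}\prod_{\ell\in\partial j\setminus i}\ \sum_{\sigma'\subseteq\sigma}(-1)^{|\sigma'|}\,p(\sigma')\,g_\ell^{(j)}(\sigma'). \tag{3}
$$

The same expression with a product over all neighbours gives the value at a node. By *$R$ sweeps* we mean starting with all messages equal to one, iterating (3) $R-1$ times, and evaluating the node values. Inclusion–exclusion then gives a prediction $g_i^R(a)$ for each history.

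This prediction is an exact probability on a tree. Unfold $G$ at $i$ into the tree of non-backtracking walks of length at most $R$, and give its edges independent chains. Equation (3) is the inclusion–exclusion formula for connection to depth $R$ in every instance of $\tau$. By induction, $g_i^R(a)$ is the probability that the indicator of "the root is connected to depth $R$" has history $a$.

### B. Thermodynamic limit

Consider configuration model networks whose degree distribution converges to $(p_k)$ and whose mean degree converges to $c=\sum_k kp_k\in(0,\infty)$. Let $\mathcal T$ be the branching tree whose root has degree $k$ with probability $p_k$, and whose other nodes have $k-1$ children with probability $kp_k/c$. We use two known facts.

**(F1)** For each $R$, the empirical distribution of the radius-$R$ balls $\mathcal B_R(i)$ converges in probability to the law of the corresponding ball of $\mathcal T$ [18, Vol. 2, Ch. 4].

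**(F2)** If $p_c<p<1$, where $p_c=c/\sum_k k(k-1)p_k$, the fraction of nodes in the GC converges in probability to $S>0$. Here $S$ is the probability that the root of the percolated tree $\mathcal T$ has an infinite cluster [19].

On $\mathcal T$ we define $g$, $g(\tau)$ and $g(a)$ as above, conditionally on the tree, with the infinite cluster in place of the GC. Since the subtrees are independent, their laws are those obtained by iterating the distributional form of (3) from messages equal to one. These are the laws studied in [8].

## III. Memory, Stability, and Sampling of Histories

The arguments in this section use no property of clusters. Fix sets $A_1,\dots,A_T\subseteq\{0,1\}^E$ with

$$
\mathbb P\big(x(t)\in A_t\big)\ge\delta>0\qquad\text{for all }t. \tag{4}
$$

Put $Z(j,k)=\mathbb P(x(t)\in A_t\text{ for }j\le t\le k)$, with $Z(j,j-1)=1$. For a history, $A_t$ is the event $\{n_i=a_t\}$, or the whole space if $a_t=*$. We add dummy instances $x(0)$ and $x(T+1)$ consisting of independent fair coins, which preserves (1).

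Each function $f$ on $\{0,1\}^E$ will be attached to a time $t$. We write $\langle f\rangle=\mathbb E f(x(t))$ and $\|f\|_v=\langle |f|^v\rangle^{1/v}$, also for $v<1$. Let $Kf$ be the conditional expectation of $f(x(t))$ given $x(t+1)$, or given $x(t-1)$. The direction will be clear from the context, and the two versions are adjoint.

For $f$ attached to time $t\pm1$, put $L_tf=1_{A_t}Kf$. Define

$$
F_{j,k}=L_k\cdots L_j1,\qquad B_{j,k}=L_j\cdots L_k1,
$$

both equal to $1$ if $k=j-1$. The Markov property gives $\langle F_{j,k}\rangle=\langle B_{j,k}\rangle=Z(j,k)$, as well as

$$
\langle L_k\cdots L_{j+1}f\rangle=\langle f\,KB_{j+1,k}\rangle,\qquad
Z(j,k)=\big\langle (KF_{j,t-1})\,1_{A_t}\,(KB_{t+1,k})\big\rangle \tag{5}
$$

for $f$ attached to time $j$ and for $j\le t\le k$.

### A. A single step

On a product space, let $U_\rho$ be the Markov operator that keeps each coordinate with probability $\rho$ and otherwise redraws it from its marginal. We quote two inequalities.

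*Hypercontractivity* [15, Ch. 10]. Suppose that all one-coordinate probabilities are at least $\eta$. Let $1<q<2$ and $q'=q/(q-1)$. If $\rho\le(q'-1)^{-1/2}\eta^{1/2-1/q'}$, then $\|U_\rho f\|_2\le\|f\|_q$ and $\|U_\rho f\|_{q'}\le\|f\|_2$.

*Reverse hypercontractivity* [16, Cor. 1.11]. If $f>0$, $w<v<1$ and $\rho\le(1-v)/(1-w)$, then $\|U_\rho f\|_w\ge\|f\|_v$.

Set $\rho=1-\eta$ and $s=1-\sqrt\rho\in(0,1)$. Fix $q=q(\eta)<2$ close enough to $2$ for the first inequality to apply.

**Lemma 1.** *For nonzero $f\ge0$ and $h\ge0$, and for either direction of $K$,*

$$
\|Kf\|_{q'}\le\|f\|_2,\qquad \|Kf\|_u\le\|f\|_{uq/2}\quad(u\ge2), \tag{6}
$$

$$
\langle (Kf)^{-s}\rangle\le 1/\langle f^s\rangle,\qquad \langle h\,Kf\rangle\ge\|h\|_s\|f\|_s. \tag{7}
$$

*Proof.* By (1), the joint law of one edge at two consecutive times equals $\eta$ times the product of its marginals plus $1-\eta$ times another coupling of those marginals. Taking the product over edges gives $K=U_\rho J$, where $J$ is the conditional expectation under the product of these couplings. By Jensen's inequality, $\|Jf\|_v\le\|f\|_v$ for $v\ge1$, and $\|Jf\|_s\ge\|f\|_s$.

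Hypercontractivity now gives the first part of (6), and the second part for $u=2$. For $u>2$, apply the case $u=2$ to $f^{u/2}$ and use $(Kf)^{u/2}\le K(f^{u/2})$.

Put $s'=s/(1-s)$, so that $(1-s)/(1+s')=\rho$. Reverse hypercontractivity gives $\|Kf\|_{-s'}\ge\|f\|_s$. This extends to $f\ge0$ by continuity, since $Kf>0$. The first part of (7) follows because $s\le s'$. The second follows from the reverse Hölder inequality, because $1/s-1/s'=1$. ∎

### B. An invariant cone

For $u\ge2$, define $\theta_u\in(0,1)$ and $M_u\geq 2$ by

$$
\frac{2}{uq}=\frac{\theta_u}{u}+\frac{1-\theta_u}{s},\qquad M_u^{1-\theta_u}=\Big(\frac{2}{\delta^2}\Big)^{1/s}. \tag{8}
$$

Thus $M_u$ depends only on $u$, $\eta$ and $\delta$, and grows as a power of $1/\delta$. Let

$$
\mathcal C_u=\{f\ge0,\ f\ne0:\ \|f\|_u\le M_u\|f\|_s\}.
$$

We omit the subscript when $u=2$.

**Lemma 2.** *If $f\in\mathcal C_u$ and $\|f\|_s=1$, then*

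$$
\|Kf\|_u\le M_u^{\theta_u},\qquad \|L_tf\|_s\ge\delta^{2/s},\qquad \|L_tf\|_u\le\tfrac12M_u\|L_tf\|_s. \tag{9}
$$

*In particular, all $F_{j,k}$ and $B_{j,k}$ belong to $\mathcal C_u$.*

*Proof.* By (6) and Hölder's inequality,

$$
\|Kf\|_u\le\|f\|_{uq/2}\le\|f\|_u^{\theta_u}\|f\|_s^{1-\theta_u}\le M_u^{\theta_u}.
$$

For any $w>0$, the Cauchy–Schwarz inequality gives

$$
\delta^2\le\langle 1_{A_t}\rangle^2\le\langle(1_{A_t}w)^s\rangle\,\langle w^{-s}\rangle. \tag{10}
$$

Taking $w=Kf$ and using (7) proves the second bound. The third follows from $\delta^{-2/s}M_u^{\theta_u}=2^{-1/s}M_u$. Finally, $1\in\mathcal C_u$. ∎

On $\mathcal C$ the relevant norms are comparable: $\|f\|_s\le\langle f\rangle\le\|f\|_2\le M\|f\|_s$. Let $f,b\in\mathcal C$ be attached to times $t-1$ and $t+1$. Equations (7) and (9), with $\delta^{2/s}\ge1/M$, give

$$
\langle (Kf)1_{A_t}(Kb)\rangle\ge\|L_tf\|_s\|b\|_s\ge M^{-1}\|f\|_s\|b\|_s. \tag{11}
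$$

Inserting this into (5) yields

$$
Z(j,k)\ge M^{-3}Z(j,t-1)Z(t+1,k),\qquad Z(j,k)\ge M^{-2}Z(j,k-1). \tag{12}
$$

For the second bound we took $t=k$ and $b=1$.

### C. Loss of memory

For $m<T$, the approximation with memory $m$ is

$$
Z^{[m]}=Z(1,m)\prod_{t=m+1}^{T}\frac{Z(t-m,t)}{Z(t-m,t-1)}. \tag{13}
$$

It involves at most $m+1$ consecutive instances at a time.

**Theorem 1.** *Assume (1) and (4). For $m<t\le T$,*

$$
\left|\frac{Z(1,t)}{Z(1,t-1)}-\frac{Z(t-m,t)}{Z(t-m,t-1)}\right|\le e^{-m/(2M^2)}. \tag{14}
$$

*Consequently,*

$$
\big|\ln Z(1,T)-\ln Z^{[m]}\big|\le TM^2e^{-m/(2M^2)}. \tag{15}
$$

*Proof.* Fix $t$. For $0\le j\le t-1$ and $f\in\mathcal C$ attached to time $j$, put

$$
\Phi_j(f)=\langle L_{t-1}\cdots L_{j+1}f\rangle,\qquad
\Lambda_j(f)=\frac{\langle L_t\cdots L_{j+1}f\rangle}{\Phi_j(f)}\in[0,1].
$$

Let $\omega_j=\sup_{\mathcal C}\Lambda_j-\inf_{\mathcal C}\Lambda_j$ and $\beta_0=1/(2M^2)$. We show that $\omega_j\le(1-\beta_0)\omega_{j+1}$ for $j\le t-2$.

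Take $f,f'\in\mathcal C$, normalized so that $\|f\|_s=\|f'\|_s=1$. Define

$$
w=\min(Kf,Kf'),\qquad h=\tfrac12\,1_{A_{j+1}}w .
$$

The function $h$ is a common part of $L_{j+1}f$ and $L_{j+1}f'$. By (7), $\langle w^{-s}\rangle\le2$. Hence (10) and (9) give

$$
\|h\|_s\ge\tfrac12(\delta^2/2)^{1/s}=\tfrac12M^{\theta-1},\qquad \|h\|_2\le\tfrac12M^\theta,
$$

so $h\in\mathcal C$. The remainder $y=L_{j+1}f-h$ lies between $\frac12L_{j+1}f$ and $L_{j+1}f$. The last bound in (9) then shows that $y\in\mathcal C$.

By linearity,

$$
\Lambda_j(f)=\beta\Lambda_{j+1}(h)+(1-\beta)\Lambda_{j+1}(y),\qquad
\beta=\frac{\Phi_{j+1}(h)}{\Phi_{j+1}(L_{j+1}f)}.
$$

Put $b=B_{j+2,t-1}\in\mathcal C$. Use (5), then (7) in the numerator and Cauchy–Schwarz in the denominator:

$$
\beta=\frac{\langle h\,Kb\rangle}{\langle (L_{j+1}f)\,Kb\rangle}
\ge\frac{\frac12M^{\theta-1}\|b\|_s}{M^\theta\cdot M\|b\|_s}=\beta_0 .
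$$

Therefore

$$
\Lambda_j(f)\le\beta_0\Lambda_{j+1}(h)+(1-\beta_0)\sup_{\mathcal C}\Lambda_{j+1}.
$$

The same argument for $f'$, with the same $h$, gives

$$
\Lambda_j(f')\ge\beta_0\Lambda_{j+1}(h)+(1-\beta_0)\inf_{\mathcal C}\Lambda_{j+1}.
$$

Subtracting proves the contraction.

Since $\omega_{t-1}\le1$, we obtain $\omega_{t-m-1}\le e^{-m\beta_0}$. The two ratios in (14) are the values of $\Lambda_{t-m-1}$ at $F_{1,t-m-1}$ and at $1$, which proves (14). Both ratios are at least $M^{-2}$ by (12), so their logarithms differ by at most $M^2e^{-m\beta_0}$. Summing over $t$ proves (15). ∎

### D. Stability against single-instance errors

An event of small probability could in principle become dominant after conditioning on a long, unlikely history. The cone rules this out. Put $\nu=(2-q)/q$.

**Theorem 2.** *Let $(A_t)$ and $(A'_t)$ both satisfy (4), and suppose that $\mathbb P(x(t)\in A_t\triangle A'_t)\le d$ for all $t$. Then the corresponding probabilities satisfy*

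$$
\big|\ln Z(1,T)-\ln Z'(1,T)\big|\le TM^3d^{\,\nu}. \tag{16}
$$

*Proof.* Replace the sets one at a time. By (5), the probabilities before and after the replacement at time $t$ are $\langle(Kf)1_{A_t}(Kb)\rangle$ and $\langle(Kf)1_{A'_t}(Kb)\rangle$, with the same $f,b\in\mathcal C$. Since $1-2/q'=\nu$, Hölder's inequality and (6) bound their difference by

$$
\|Kf\|_{q'}\|Kb\|_{q'}\,d^{\,\nu}\le M^2\|f\|_s\|b\|_s\,d^{\,\nu}.
$$

By (11), both are at least $M^{-1}\|f\|_s\|b\|_s$. Each replacement thus changes the logarithm by at most $M^3d^{\,\nu}$. ∎

### E. Networks with loops

Message passing need not describe the largest cluster of a general network [20]. For such networks we use the standard splitting method with $W$ walkers.

At time $1$ the walkers are independent samples of $x(1)$. A walker *survives* at time $t$ if its configuration lies in $A_t$. At each later time, each of $W$ new walkers independently picks a uniformly random survivor and performs one step of the edge dynamics. Let $\hat Z_t$ be the product of the surviving fractions up to time $t$. It is zero once no walker survives.

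Put $u=2q/(2-q)>2$ and $D=2M^8M_u$.

**Theorem 3.** *Assume (1) and (4). Then $\mathbb E\hat Z_T=Z(1,T)$ and*

$$
\frac{\operatorname{Var}\hat Z_T}{Z(1,T)^2}\le M\big[(1+D/W)^T-1\big]. \tag{17}
$$

The second-moment identity in the proof is that of Cérou, Del Moral and Guyader [21]. Hypercontractivity was used for other sequential sampling schemes in [22].

*Proof.* Write $Z_t=Z(1,t)$ and $Q_t\varphi=K(1_{A_t}\varphi)$, with $K$ acting backwards. Let $\Gamma_t(\varphi)$ be $\hat Z_t$ times the average of $\varphi$ over the survivors at time $t$, with $\Gamma_0(\varphi)=\langle\varphi\rangle$. Given the past, the new walkers are independent and identically distributed. Hence $\mathbb E\Gamma_t(\varphi)=\mathbb E\Gamma_{t-1}(Q_t\varphi)$, which proves unbiasedness. Separating pairs of distinct and of equal walkers also gives

$$
\mathbb E[\Gamma_t(\varphi)\Gamma_t(\psi)]=\Big(1-\frac1W\Big)\mathbb E[\Gamma_{t-1}(Q_t\varphi)\Gamma_{t-1}(Q_t\psi)]+\frac1W\mathbb E\big[\Gamma_{t-1}(1)\Gamma_{t-1}(Q_t(\varphi\psi))\big].
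$$

Define

$$
V_t=\sup_{\psi\ge0,\ \psi\ne0}\frac{\mathbb E[\Gamma_t(1)\Gamma_t(\psi)]}{Z_t^2\|\psi\|_2},
$$

so that $V_0\le1$. Fix $t$ and $\psi\ge0$, and put $\varphi_j=Q_{j+1}\cdots Q_t1$ and $\psi_j=Q_{j+1}\cdots Q_t\psi$. Iterating the identity gives

$$
\mathbb E[\Gamma_t(1)\Gamma_t(\psi)]\le Z_t\langle\psi_0\rangle+\frac1W\sum_{j=1}^tV_{j-1}Z_{j-1}^2\,\|Q_j(\varphi_j\psi_j)\|_2. \tag{18}
$$

We bound the terms in turn. First, $\langle\psi_0\rangle=\langle\psi F_{1,t}\rangle\le MZ_t\|\psi\|_2$. Next, $\varphi_j=KB_{j+1,t}$, so Lemma 2 gives $\|\varphi_j\|_u\le M_uZ(j+1,t)$.

To bound $\psi_j$, note that for nonzero $f\ge0$ the function $\bar f=f+\|f\|_2$ belongs to $\mathcal C$. Hence

$$
\|L_t\cdots L_{j+1}f\|_2\le M\langle\bar f\,KB_{j+1,t}\rangle\le2M^2Z(j+1,t)\|f\|_2 .
$$

Taking adjoints gives $\|\psi_j\|_2\le2M^2Z(j+1,t)\|\psi\|_2$.

Since $1/q=1/u+1/2$, Eq. (6) and Hölder's inequality give $\|Q_j(\varphi_j\psi_j)\|_2\le\|\varphi_j\|_u\|\psi_j\|_2$. By (12), $Z_{j-1}Z(j+1,t)\le M^3Z_t$. The $j$-th summand in (18) is therefore at most $DV_{j-1}Z_t^2\|\psi\|_2$.

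It follows that $V_t\le M+(D/W)\sum_{j<t}V_j$, and by induction $V_t\le M(1+D/W)^t$. Inserting this into (18) with $t=T$ and $\psi=1$, for which $\langle\psi_0\rangle=Z_T$, proves (17). ∎

## IV. Results

### A. Cost of computing a history

Consider the stationary case, any network, any $R$, and $0<\varepsilon\le1$. Take a node with $\delta\le g_i^R\le1-\delta$. By Sect. II.A, the predictions $g_i^R(a)$ are exact probabilities on a finite tree, so Theorem 1 applies to them. Choose

$$
m=\big\lceil 2M^2\ln(TM^2/\varepsilon)\big\rceil. \tag{19}
$$

If $m\ge T$, use (3) directly. Otherwise (13) reproduces the full $T$-instance hierarchy within a factor $e^{\pm\varepsilon}$, for every history at once.

By stationarity, all windows in (13) come from one run of (3) with $m+1$ instances. Each subset sum in (3) can be evaluated for all subsets in $O(m2^m)$ operations by summing over one instance at a time. The products omitting one neighbour follow from prefix and suffix products. Each window probability is a signed sum of at most $2^{m+1}$ node values. We obtain the following.

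**Corollary 1.** *For any history of length $T$, the predictions at all such nodes can be computed within a factor $e^{\pm\varepsilon}$ in $O\big((Rm|E|+TN)2^m\big)$ arithmetic operations, where*

$$
2^m\le2\,(TM^2/\varepsilon)^{2M^2\ln2}.
$$

The factor $2^T$ in the cost of [8] is thus replaced by a polynomial in $T/\varepsilon$. Time-dependent retention probabilities require one run per window, which costs another factor $T$.

On histories in $\{0,1\}^T$, expression (13) defines a Markov chain of order $m$. This chain gives the probability of *every* event within a factor $e^{\pm\varepsilon}$. For example, the distribution of the number of instances that a node spends in the GC follows by dynamic programming in $O(T^22^m)$ operations.

For the true probabilities on an arbitrary network, take $W=\lceil8MDT/\varepsilon^2\rceil$ in Theorem 3. The right side of (17) is then at most $2MDT/W\le\varepsilon^2/4$. One step of one walker, including finding its clusters, costs $O(N+|E|)$. Chebyshev's inequality gives the next statement.

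**Corollary 2.** *On any network, under (1) and (4), $g_i(a)$ can be estimated to relative error $\varepsilon$, with probability at least $3/4$, in $O\big(MD\,(N+|E|)\,T^2/\varepsilon^2\big)$ operations. For fixed $\eta$, the factor $MD$ is polynomial in $1/\delta$.*

### B. Exactness and self-averaging

We now take the stationary case with $p_c<p<1$. Let $V_\delta=\{i:\delta\le g_i\le1-\delta\}$. Almost surely $0<g<1$ whenever $\mathcal T$ is infinite [23]. As $\delta\to0$, the restriction to $V_\delta$ therefore excludes essentially only nodes in small components of the intact network.

We measure the error of message passing by

$$
\Delta_i^R=\sup_{T\ge1}\ \max_{a\in\{0,1,*\}^T}\frac1T\big|\ln g_i^R(a)-\ln g_i(a)\big|. \tag{20}
$$

In the following theorem, probabilities refer to the random network and to a uniformly chosen node $i$.

**Theorem 4.**

*(a) For the configuration model and all $\delta,\varepsilon>0$,*

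$$
\lim_{R\to\infty}\limsup_{N\to\infty}\mathbb P\big(i\in V_\delta,\ \Delta_i^R>\varepsilon\big)=0 .
$$

*(b) For Erdős–Rényi networks with edge probability $c/N$ and $pc>1$, let $R=\lfloor\ln N/(3\ln c)\rfloor$. There is $\gamma=\gamma(c,p,r)>0$ such that, for every $\delta>0$,*

$$
\mathbb P\big(i\in V_\delta,\ \Delta_i^R>N^{-\gamma}\big)\to0 .
$$

*Thus $g_i^R(a)/g_i(a)\to1$ at almost all nodes of $V_\delta$, simultaneously for all histories of length $o(N^\gamma)$.*

*(c) For the configuration model and fixed $T$, the empirical distribution of the vectors $(g_i(\tau))_{\tau\subseteq\{1,\dots,T\}}$ converges weakly, in probability, to the corresponding law on $\mathcal T$. Moreover, let $\varphi$ be continuous on $[0,1]^2$ and vanish when its first argument is near $0$ or $1$. Then, in probability,*

$$
\sup_{T,\,a}\Big|\frac1N\sum_i\varphi\big(g_i,g_i(a)^{1/T}\big)-\mathbb E\,\varphi\big(g,g(a)^{1/T}\big)\Big|\to0. \tag{21}
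$$

Self-averaging at $T=1$ was noted as unproved in [8]. For fixed $T$ it follows readily from the locality of the giant cluster [24], which also underlies (22) below. The new content is the uniformity in $T$.

*Proof.* Let $n_i^R$ indicate that the cluster of $i$ contains a node at distance $R$ from $i$ in $G$. Put $d_i^R=\mathbb P(n_i\ne n_i^R\mid G)$, for a single instance. If $\mathcal B_R(i)$ is a tree, then $g_i^R(a)$ is the history probability of $n_i^R$. If in addition $i\in V_\delta$ and $d_i^R\le\delta/2$, Theorem 2 with $\delta/2$ in place of $\delta$ gives

$$
\Delta_i^R\le M^3(d_i^R)^\nu .
$$

It remains to control $d_i^R$. Averaging over everything,

$$
\mathbb E\,d_i^R=\mathbb P(n_i^R=1)-\mathbb P(n_i=1)+2\,\mathbb P(n_i=1,\ n_i^R=0). \tag{22}
$$

On the event in the last term, the whole GC lies inside $\mathcal B_R(i)$.

(a) By (F1), the first term in (22) tends to the probability $S_R$ that the root cluster of $\mathcal T$ reaches depth $R$. By (F2), the second tends to $S$. The third tends to zero, since the size of the ball is tight while that of the GC diverges. Thus $\mathbb E\,d_i^R\to S_R-S$, and this vanishes as $R\to\infty$. The ball is a tree with probability tending to one. Markov's inequality completes the proof.

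(b) The percolated network is an Erdős–Rényi graph with edge probability $\zeta/N$, where $\zeta=pc>1$. Its largest cluster has size $SN+O(N^{3/4})$, except with polynomially small probability [18, Vol. 1, Thm. 4.8]. Hence $\mathbb P(n_i=1)$ differs from $S$ by a polynomially small amount. Also $\mathbb E|\mathcal B_R(i)|\le(R+1)c^R\le(R+1)N^{1/3}$, so the last term in (22) is polynomially small by Markov's inequality.

The exploration of a cluster is dominated by a Poisson branching process of mean $\zeta_N=-N\ln(1-\zeta/N)=\zeta+O(1/N)$. Its survival probability is $S^{(N)}=S+O(1/N)$. By convexity of its generating function, it reaches generation $R$ with probability at most

$$
S^{(N)}+\big[\zeta_N(1-S^{(N)})\big]^R .
$$

Since $\zeta(1-S)<1$, we conclude that $\mathbb E\,d_i^R=O(N^{-\gamma_1})$ for some $\gamma_1>0$.

If $\mathcal B_R(i)$ is not a tree, it contains a cycle joined to $i$ by a possibly empty path, with $k\le2R+1$ nodes and $k$ edges in total. The expected number of these subgraphs is at most $(2R+1)^2c^{2R+1}/N$, which tends to zero. So with probability tending to one the ball is a tree and $d_i^R\le N^{-\gamma_1/2}$. Any $\gamma<\nu\gamma_1/2$ therefore works.

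(c) The predictions $g_i^R(a)$ are functions of $\mathcal B_R(i)$. There are countably many possible balls, so the convergence in (F1) holds in total variation. For fixed $R$, both assertions therefore hold for the depth-$R$ quantities, uniformly in $T$ and $a$ in the case of (21).

We now let $R\to\infty$. For the first assertion, use $|g_i(\tau)-g_i^R(\tau)|\le Td_i^R$ on tree-like balls. For (21), use part (a), the uniform continuity of $\varphi$, and

$$
|g_i-g_i^R|\le d_i^R,\qquad |g_i(a)^{1/T}-g_i^R(a)^{1/T}|\le\Delta_i^R .
$$

The same estimates hold on $\mathcal T$. There the indicators $n^R$ decrease to the indicator of an infinite cluster, so $d^R\to0$ almost surely. Theorem 2 can be applied between depths $R$ and $R'$, after which we let $R'\to\infty$. Dominated convergence finishes the proof. ∎

Part (b) and Corollary 1 together give the true history probabilities, with vanishing relative error, for polynomially many instances in time polynomial in $N$.

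### C. Decay rates and the length of the window

In the stationary case, let $z_T=g_i(\{1,\dots,T\})$, suppose that $g_i\ge\delta$, and put $\lambda^{(m)}=z_{m+1}/z_m$. Equation (14) gives $|\lambda^{(k)}-\lambda^{(m)}|\le e^{-m/(2M^2)}$ for $k\ge m$. The ratios therefore converge to a limit $\lambda_i\ge M^{-2}$. Summing their logarithms gives a constant $C_i>0$ such that

$$
\big|\ln z_T-\ln(C_i\lambda_i^T)\big|\le4M^4e^{-T/(2M^2)}. \tag{23}
$$

Each node thus has a survival factor $\lambda_i$ per instance, which equals $g_i$ when $r=0$. The error bound does not depend on the network. Letting $T\to\infty$ in (21) shows that the joint distribution of $(g_i,\lambda_i)$ is self-averaging, for the test functions considered there.

The general constant $M$ is large. For this particular history and $0\le r<g_i$, a standard spectral argument gives practical constants. Write $g=g_i$ and $A=\{n_i=1\}$. Here $K=U_r$ is self-adjoint, with eigenvalue $1$ on constants and all other eigenvalues in $[0,r]$. Let $\mu_1\ge\mu_2\ge\dots\ge0$ be the eigenvalues of $1_AK1_A$. Then $\mu_2\le r$ by the min-max principle, and

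$$
z_T=\sum_k w_k\mu_k^{T-1},\qquad w_k\ge0,\qquad \sum_k w_k=g .
$$

From $g^2\le z_2\le\min\{\mu_1g,\ w_1+r(g-w_1)\}$ we get $\mu_1\ge g$ and $w_1\ge g(g-r)/(1-r)$. By Cauchy–Schwarz, $\lambda^{(m)}$ increases with $m$. Its limit is $\mu_1$, and for $m\ge1$,

$$
1-\frac{\lambda^{(m)}}{\mu_1}\le\frac{(g-w_1)\,r^{m-1}}{w_1\mu_1^{m-1}}\le\frac{1-g}{g-r}\Big(\frac rg\Big)^{m-1}.
$$

Since $Z^{[m]}=z_m(\lambda^{(m)})^{T-m}$, it follows that

$$
0\le1-\frac{Z^{[m]}}{z_T}\le T\,\frac{1-g}{g-r}\Big(\frac rg\Big)^{m-1}. \tag{24}
$$

For $g=0.9$ and $r=0.5$, the hierarchy for $20$ instances thus determines the probability for $1000$ instances to within one per cent.

Finally, the order $\ln T$ in (19) cannot be lowered for the approximation (13). Take a root with two edges, let $A$ be the event that at least one is retained, and let $r\ne0$. Let $\alpha=p+r(1-p)$ be the probability that a retained edge is retained again.

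The number of retained edges, restricted to $\{1,2\}$, evolves by a positive reversible $2\times2$ matrix with determinant $\alpha^2r\ne0$ and unequal row sums. Hence $z_T=w_1\mu_1^{T-1}+w_2\mu_2^{T-1}$, with $w_1,w_2>0$ and $0<|\mu_2|<\mu_1$. It follows that $|\ln\lambda^{(m)}-\ln\mu_1|$ is of exact order $|\mu_2/\mu_1|^m$, and that

$$
\ln Z^{[m]}-\ln z_T=(T-m)\big(\ln\lambda^{(m)}-\ln\mu_1\big)+O(1).
$$

A bounded error therefore requires $m$ to be at least a constant multiple of $\ln T$.

## V. Summary and Discussion

For Markov correlations between instances, the exponential size of the hierarchy in [8] is not needed to predict the histories of individual nodes. Windows of logarithmic length determine all history probabilities with small relative error. On configuration model networks the resulting exponential rates are asymptotically exact and self-averaging, however the number of instances grows with the network size. On general networks a population of walkers gives relative accuracy at a cost quadratic in the number of instances.

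Section III uses only the independence of the chains and condition (1). It therefore applies equally to site percolation, to directed networks, and to observables such as membership of a $k$-core.

The results have several limits. They do not cover the arbitrary non-Markov correlations allowed in [8], whose specification can itself require $2^T$ numbers. The degree of the polynomial in Corollary 1 depends on $\eta$ and $\delta$ and may be very large. Corollary 2 has a fixed degree but a large prefactor. All general constants diverge as $r\to1$, so continuous-time dynamics is not included. Theorem 4 concerns a prescribed number of sweeps and makes no claim about the fixed point of (3) on a finite network.

It would be interesting to find a deterministic method whose degree in $T$ is independent of the node, and to determine the largest exponent $\gamma$ in Theorem 4(b).

## References

[1] D. S. Callaway, M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. Lett. **85**, 5468 (2000).

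[2] R. Cohen, K. Erez, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. **85**, 4626 (2000).

[3] Y. Shiraki and Y. Kabashima, Phys. Rev. E **82**, 036101 (2010).

[4] B. Karrer, M. E. J. Newman, and L. Zdeborová, Phys. Rev. Lett. **113**, 208702 (2014).

[5] R. Kühn and T. Rogers, EPL **118**, 68003 (2017).

[6] G. Bianconi, Phys. Rev. E **96**, 012302 (2017).

[7] M. Kitsak et al., Phys. Rev. E **97**, 012309 (2018).

[8] R. Kühn and J. van Mourik, *Heterogeneity in outcomes of repeated instances of percolation experiments*, arXiv:2009.05992.

[9] T. Barthel, C. De Bacco, and S. Franz, arXiv:1508.03295; S. Crotti and A. Braunstein, arXiv:2303.17403.

[10] R. Atar and O. Zeitouni, Ann. Inst. H. Poincaré Probab. Statist. **33**, 697 (1997); P. Del Moral and A. Guionnet, ibid. **37**, 155 (2001).

[11] N. Whiteley, *Dimension-free Wasserstein contraction of nonlinear filters*, arXiv:1708.01582.

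[12] M. Hino, Osaka J. Math. **37**, 603 (2000); F. Gong and L. Wu, J. Math. Pures Appl. **85**, 151 (2006).

[13] A. Hammond, E. Mossel, and G. Pete, arXiv:1111.6618.

[14] J. Hązła, T. Holenstein, and E. Mossel, *Product space models of correlation: between noise stability and additive combinatorics*, Discrete Analysis (2018).

[15] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014).

[16] E. Mossel, K. Oleszkiewicz, and A. Sen, Geom. Funct. Anal. **23**, 1062 (2013); arXiv:1108.1210.

[17] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957); C. Liverani, Ann. of Math. **142**, 239 (1995).

[18] R. van der Hofstad, *Random Graphs and Complex Networks*, Vols. 1 and 2 (Cambridge University Press, 2017 and 2024).

[19] S. Janson, *On percolation in random graphs with given vertex degrees*, arXiv:0804.1656, Sect. 3.

[20] T. Hiraoka, *Message passing and cyclicity transition*, arXiv:2604.01201.

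[21] F. Cérou, P. Del Moral, and A. Guyader, Ann. Inst. H. Poincaré Probab. Statist. **47**, 629 (2011).

[22] A. Eberle and C. Marinelli, arXiv:1010.1696; N. Schweizer, arXiv:1204.2382.

[23] R. Lyons, Ann. Probab. **18**, 931 (1990).

[24] R. van der Hofstad, *The giant in random graphs is almost local*, arXiv:2103.11733.
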